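\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathbb{R}\underline{\mathrm{End}}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\qed}{\hfill $\Box$ \bigskip}

\begin{document}

\title{\textbf{Derived Azumaya algebras of amplitude one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of To\"en, every class in $H^{2}_{et}(X,\Gm)$ on a quasi-compact and quasi-separated scheme comes from a derived Azumaya algebra. This algebra is a perfect complex, and the theorem does not control its length. We prove that if $X$ has an ample invertible sheaf, then the algebra can be chosen of Tor-amplitude $[-1,1]$, whatever the class and whatever the dimension of $X$. This is optimal for every non-torsion class, and it is the counterpart for the whole group $H^{2}_{et}(X,\Gm)$ of Gabber's theorem on its torsion subgroup. We deduce it from the existence of two-term compact generators in twisted derived categories. We also show that no uniform bound holds for general schemes: on a noetherian scheme of dimension $d$, amplitude $d$ is always sufficient and amplitude $d-1$ can be necessary.
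\end{abstract}

\tableofcontents

\section*{Introduction}

Grothendieck attached to each Azumaya algebra on a quasi-compact scheme $X$ a torsion class in $H^{2}_{et}(X,\Gm)$, and asked which classes occur \cite{gr}. When $X$ has an ample invertible sheaf, Gabber proved that all torsion classes do (see \cite{dj}). There are also non-torsion classes, for instance on Mumford's normal surface singularity, or on $Y[\epsilon]$ for a complex projective manifold $Y$ with $H^{2}(Y,\OO_{Y})\neq 0$. To\"en reached them by allowing the algebra to be a perfect complex instead of a vector bundle. For $X$ quasi-compact and quasi-separated he obtained a bijection
$$\phi : dBr(X)\simeq H^{1}_{et}(X,\z)\times H^{2}_{et}(X,\Gm),$$
where $dBr(X)$ is the group of derived Azumaya algebras up to Morita equivalence \cite[Thm. 0.1]{to}.

This theorem does not say how far from vector bundles one has to go. The algebra is the endomorphism algebra of a generator which is glued along a covering, and each gluing may lengthen the complex. Let us say that a derived Azumaya algebra has \emph{amplitude $\leq\ell$} if its underlying complex has Tor-amplitude in $[-\ell,\ell]$. Amplitude $0$ is the classical notion. Our main result is that, under Gabber's hypothesis, the very next value already gives all classes.

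\begin{thm}\label{ti1}{\emph{(See corollary \ref{cmain})}}
Let $X$ be a quasi-compact scheme with an ample invertible sheaf. Then $\phi$ restricts to a bijection
$$\{\text{derived Azumaya algebras on $X$ of amplitude $\leq 1$}\}/\text{Morita}\;\simeq\; H^{2}_{et}(X,\Gm).$$
The least amplitude of an algebra representing a class $\alpha$ is $0$ if $\alpha$ is torsion, and $1$ otherwise.
\end{thm}

The torsion case of the last sentence is Gabber's theorem. The theorem applies to all affine schemes and to all quasi-projective schemes over a ring, with no assumption on dimension or singularities. It follows from a statement about the twisted derived category $D_{\alpha}(X)$, which sharpens \cite[Thm. 0.2]{to} for these categories.

\begin{thm}\label{ti2}{\emph{(See theorem \ref{tmain})}}
Let $X$ be as above and $\alpha\in H^{2}_{et}(X,\Gm)$. There is an $\alpha$-twisted perfect complex of Tor-amplitude $[-1,0]$ which is both a compact generator and a compact local generator of $D_{\alpha}(X)$.
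\end{thm}

One would like theorem \ref{ti1} to hold for all the schemes in To\"en's theorem. This is false. In fact the amplitude that is needed can grow linearly with the dimension, and we determine it up to one unit.

\begin{thm}\label{ti3}{\emph{(See theorems \ref{tup} and \ref{tlow})}}
\begin{enumerate}
\item On a noetherian scheme $X$ of dimension $d$, every class in $H^{2}_{et}(X,\Gm)$ is represented by a derived Azumaya algebra of amplitude $\leq d$.
\item For every field $k$ and every $d\geq 2$, there is a normal $k$-scheme $X$ of finite type and of dimension $d$, with a torsion class in $H^{2}_{et}(X,\Gm)$ which has no representative of amplitude $\leq d-2$.
\end{enumerate}
\end{thm}

We do not know whether the exact bound in $(1)$ is $d-1$ or $d$. The schemes in $(2)$ are not separated, and we do not know whether theorem \ref{ti1} extends to separated schemes. \\

The proof of theorem \ref{ti2} has two steps. The first is the affine case, where the generator is explicit: it is the cone of $1-f$, for an endomorphism $f$ of a twisted coherent sheaf which locally factors through a finite free module. The second step is an induction on the number of sections needed to map $X$ to a projective space. The affine case gives a complex which has two terms away from a hyperplane section. By induction, its extra terms along the hyperplane can be cancelled against a complex $S$ supported there. This creates new cohomology in degree $1$, unless the complex surjects onto $S$. To obtain surjectivity we use many hyperplanes at once. They come from a single family, so the number of generators to be covered at a point stays bounded, while the number of complexes available to cover them is as large as we wish. \\

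\textbf{Related works:} To\"en's existence theorem has been extended to spectral schemes and algebraic spaces \cite{ag,lu} and to many algebraic stacks \cite{hr}. Lurie and Nocera--Pernice describe $H^{2}_{et}(X,\Gm)$ by prestable categories \cite[\S 11.5]{lu}, \cite{np}. We know of no earlier bound on the amplitude for non-torsion classes. Other approaches to these classes give up either the unit of the algebra \cite{hs} or the finiteness of the rank \cite{jls}. The coherent sheaves of Heinloth and Schr\"oer \cite{hs} are the starting point of our affine construction.

The idea of taking the kernel of a map between twisted objects whose bad loci are in general position comes from de Jong's proof of Gabber's theorem \cite{dj}. That proof uses tensor powers, and hence the torsion hypothesis. We replace them by a counting argument, based on the families of sets of Kautz and Singleton \cite{ks}. Pushing forward along a finite flat cover goes back to \cite{ga}. The upper bound in theorem \ref{ti3} refines the extension method of Thomason and Neeman \cite{tt,ne}. For $d=2$ the example in theorem \ref{ti3} is the one of \cite[Cor. 3.11]{ehkv}.

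\section{The local theory}

\subsection{Twisted complexes and amplitude}\label{sconv}

For a class $\alpha\in H^{2}_{et}(X,\Gm)$ we fix a $\Gm$-gerbe representing it. An \emph{$\alpha$-twisted sheaf} is a quasi-coherent sheaf of weight one on this gerbe, and $D_{\alpha}(X)$ is the weight one part of its quasi-coherent derived category. This is the twisted derived category of \cite{to} (see \cite[\S 9]{hr} and \cite{np}). We use the same letter for the pull-backs of $\alpha$. Twists add under tensor product, and $D_{0}(X)$ is the usual quasi-coherent derived category. Functors applied to complexes are derived.

We use cohomological degrees, and write $\HH^{q}$ for cohomology sheaves. For a geometric point $x$, we write $E(x)$ for the derived fibre of $E$ at $x$. A perfect complex $E$ has Tor-amplitude in $[a,b]$ if and only if every $E(x)$ has its cohomology in these degrees. We then say that $E$ \emph{lies in $[a,b]$}. If $E\in D^{\leq b}$, then $\HH^{b}(E)$ commutes with base change.

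We will use the following facts. The schemes are quasi-compact and quasi-separated, and \cite{to} is quoted with the numbering of its arXiv version.

\begin{enumerate}
\item[\textbf{(a)}] For $E,G\in D_{\alpha}(X)$ with $E$ perfect, $\Hom(E,G)=H^{0}(X,E^{\vee}\otimes G)$. This group is therefore zero if $X$ is affine, $E$ lies in $[a,\infty)$ and $G\in D^{<a}$. If $s$ is a section of an invertible sheaf $L$ and $X_{s}$ is its non-vanishing locus, then
$$\Hom(E|_{X_{s}},G|_{X_{s}})=\mathrm{colim}_{N}\,\Hom(E,G\otimes L^{N}).$$
\item[\textbf{(b)}] On a noetherian scheme, a twisted sheaf is the union of its coherent subsheaves \cite[Prop. 15.4]{lmb}.
\item[\textbf{(c)}] For $X$ noetherian and $Y\subset X$ closed, the category $D_{\alpha,Y}(X)$ of complexes supported on $Y$ is compactly generated, and its compact objects are the perfect ones \cite[Thm. 3.7 and proof of Cor. 4.3]{to}. In particular every object of $D_{\alpha}(X)$ is a filtered homotopy colimit of perfect complexes.
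\item[\textbf{(d)}] The compact local generators of $D_{\alpha}(X)$ are the perfect complexes $E$ of \emph{full support}, that is with $E(x)\neq 0$ for all $x$. The derived Azumaya algebras $B$ with $\phi(B)=(0,\alpha)$ are the algebras $\End(E)$ for such $E$ \cite[Rem. 1.2, Lem. 3.5, Prop. 3.6]{to}. This fixes our sign convention for $\phi$.
\end{enumerate}

In the situation of \textbf{(d)}, $B(x)$ is the graded endomorphism algebra of $H^{*}(E(x))$. So $B$ has amplitude $\leq\ell$ if and only if each $H^{*}(E(x))$ is concentrated in an interval of length $\ell$. This interval may depend on $x$.

\begin{lem}\label{lz}
If $B$ has amplitude $\leq 1$, the component of $\phi(B)$ in $H^{1}_{et}(X,\z)$ is zero.
\end{lem}

\pf \'Etale locally $B\simeq\End(E)$, with $E$ perfect of full support and unique up to shifts and line bundles. The component in question is the class of the $\z$-torsor of these $E$ modulo line bundles \cite[Prop. 1.14, Cor. 2.12]{to}. Let $\nu(x)$ be the largest degree $q$ in which $\dim H^{q}(E(x))$ is maximal. Near a given point, $E$ is a complex $\OO^{r_{1}}\rightarrow\OO^{r_{0}}$ in degrees $b-1$ and $b$. Its fibres have cohomology of dimensions $r_{1}-t$ and $r_{0}-t$, not both zero. So $\nu=b$ on this neighbourhood if $r_{0}\geq r_{1}$, and $\nu=b-1$ otherwise. Thus $\nu$ is locally constant, and the normalization $\nu=0$ is a section of the torsor. \qed

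We will shorten complexes by the following operation. Let $G\in D^{\leq b}$, let $C$ be perfect and lie in $[-r,0]$, and let $C[-b]\rightarrow G$ be surjective on $\HH^{b}$. Then the cone belongs to $D^{\leq b-1}$. If moreover $G$ is perfect and lies in $[0,b]$, and if $b\geq r+1$, then the cone lies in $[0,b-1]$. We call this \emph{killing $\HH^{b}(G)$ by $C$}.

\subsection{Two-term generators}

\begin{df}
\emph{A} two-term generator \emph{is a perfect complex $J\in D_{\alpha}(X)$ which lies in $[-1,0]$ and such that, \'etale locally on $X$, the sheaf $\HH^{0}(J)$ has $\OO$ as a quotient.}
\end{df}

A two-term generator has full support, and its pull-back along any morphism is a two-term generator.

\begin{lem}\label{lfin}
Let $\pi : X'\rightarrow X$ be finite, locally free and surjective. If $J\in D_{\alpha}(X')$ is a two-term generator, so is $\pi_{*}J\in D_{\alpha}(X)$.
\end{lem}

\pf We can check this over the strict henselizations of $X$. There $X'$ is a non-empty finite disjoint union of strictly henselian local schemes, each free over the base. On each of them $J$ is a complex of two finite free modules, and $\HH^{0}(J)$ has $\OO$ as a quotient. \qed

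\begin{lem}\label{lgen}
Let $X$ be noetherian, and let $s$ be a section of an invertible sheaf $L$ with $X_{s}$ affine. Let $J\in D_{\alpha}(X)$ be perfect and restrict to a two-term generator on $X_{s}$. Let $G\in D_{\alpha}(X)$ and let $M\subset\HH^{0}(G)$ be a coherent subsheaf. Then there are integers $a,N\geq 1$ and a morphism
$$\psi : J^{\oplus a}\longrightarrow G\otimes L^{N}$$
such that the image of $\HH^{0}(\psi)$ contains $M\otimes L^{N}$ over $X_{s}$, and $\psi(x)=0$ whenever $s(x)=0$.
\end{lem}

\pf We first work on $X_{s}$. The sheaf $P=\HH^{0}(J)$ locally has $\OO$ as a direct summand, so the evaluation map $\underline{\Hom}(P,M)\otimes P\rightarrow M$ is surjective. The sheaf $\underline{\Hom}(P,M)$ is untwisted and coherent, hence generated by finitely many sections. This gives a surjection $P^{\oplus a}\rightarrow M$. The obstruction to lifting $J^{\oplus a}\rightarrow\HH^{0}(G)$ to $\tau_{\leq 0}G$ lies in $\Hom(J^{\oplus a},(\tau_{\leq -1}G)[1])$, which is zero by \textbf{(a)}. By \textbf{(a)} again, the resulting morphism $J^{\oplus a}\rightarrow G$ extends to $X$ after multiplication by a power of $s$. We multiply by $s$ once more to get the last condition. \qed

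\subsection{The affine case}

We use the following standard observation. If $u : E\rightarrow Q$ and $v : Q\rightarrow E$ are morphisms in a triangulated category, then
\begin{equation}\label{euv}
\cone(1-uv)\simeq\cone(1-vu).
\end{equation}
Indeed, row and column operations transform the endomorphism $\left(\begin{smallmatrix}1&u\\ v&1\end{smallmatrix}\right)$ of $Q\oplus E$ into $(1-uv)\oplus 1$, and also into $1\oplus(1-vu)$.

\begin{prop}\label{paff}
Let $X$ be noetherian, $\alpha\in H^{2}_{et}(X,\Gm)$, and let $s$ be a section of an invertible sheaf $L$ such that $U=X_{s}$ is affine. There is a perfect complex in $D_{\alpha}(X)$ whose restriction to $U$ is a two-term generator.
\end{prop}

\pf By \cite[\S 2 and Thm. 3.1]{hs} there is a coherent $\alpha$-twisted sheaf $P$ on $U$ which locally has $\OO$ as a direct summand. Put $P'=\underline{\Hom}(P,\OO)$. The pairing $P'\otimes P\rightarrow\OO$ is surjective. For any $\alpha$-twisted sheaf $M$ the ordinary tensor product $P'\otimes M$ is untwisted, and its sections define morphisms $P\rightarrow M$.

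Choose generators $\pi_{1},\dots,\pi_{m}$ of the module $\Gamma(U,P'\otimes P)$. They define a morphism $\pi : Q=P^{\oplus m}\rightarrow P$, which is surjective because the pairing is. Since $U$ is affine, $\Gamma(U,P'\otimes Q)\rightarrow\Gamma(U,P'\otimes P)$ is then surjective, and we lift each $\pi_{j}$ to a section $f_{j}$ of $P'\otimes Q$. Together the $f_{j}$ form a section of $Q'\otimes Q$, where $Q'=(P')^{\oplus m}$. It defines an endomorphism $f$ of $Q$ with $\pi f=\pi$. We set
$$J=\cone(1-f : Q\longrightarrow Q).$$
As $\pi(1-f)=0$, the sheaf $\HH^{0}(J)$ surjects onto $P$. \'Etale locally a section of $Q'\otimes Q$ is a finite sum of pure tensors, so $f=uv$ with $v : Q\rightarrow\OO^{r}$ and $u : \OO^{r}\rightarrow Q$. By (\ref{euv}), $J$ is locally isomorphic to the complex $1-vu : \OO^{r}\rightarrow\OO^{r}$. Hence $J$ is a two-term generator on $U$.

It remains to extend $J$ to $X$. By \textbf{(c)}, applied to the direct image of $Q'$ on $X$, the sheaf $Q'$ is a filtered homotopy colimit of restrictions of perfect complexes on $X$. As $U$ is affine, $\Gamma(U,Q'\otimes Q)=H^{0}(U,Q'\otimes^{\mathbb{L}}Q)$. So there are a perfect $E\in D_{\alpha}(X)$ and a morphism $E^{\vee}|_{U}\rightarrow Q'$ such that our section comes from a class in $H^{0}(U,E^{\vee}\otimes Q)$. This class is a morphism $u : E|_{U}\rightarrow Q$. The morphism $E^{\vee}|_{U}\rightarrow Q'$ and the pairing of $Q'$ with $Q$ give $v : Q\rightarrow E|_{U}$, and $f=uv$. By \textbf{(a)}, $s^{N}vu$ extends for some $N$ to a morphism $g : E\rightarrow E\otimes L^{N}$. The cone of $s^{N}-g$ is perfect on $X$, and it restricts to $J$ by (\ref{euv}). \qed

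\section{Existence of two-term generators}

\begin{thm}\label{tmain}
Let $X$ be a quasi-compact scheme with an ample invertible sheaf, and $\alpha\in H^{2}_{et}(X,\Gm)$. Then $D_{\alpha}(X)$ contains a two-term generator, which can be chosen to be a compact generator of $D_{\alpha}(X)$.
\end{thm}

We state its main consequence before giving the proof.

\begin{cor}\label{cmain}
Theorem \ref{ti1} holds.
\end{cor}

\pf By lemma \ref{lz}, $\phi$ sends algebras of amplitude $\leq 1$ into $H^{2}_{et}(X,\Gm)$, and it is injective on Morita classes by \cite[Cor. 2.12]{to}. If $J\in D_{\alpha}(X)$ is a two-term generator, then $\End(J)$ has amplitude $\leq 1$ and class $\alpha$ by \textbf{(d)}. An algebra of amplitude $0$ is a classical Azumaya algebra, so its class is torsion. Conversely, torsion classes come from classical Azumaya algebras by Gabber's theorem \cite[Thm. 1.1]{dj}. \qed

We will deduce theorem \ref{tmain} from the following assertions, for $n\geq 0$.

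\begin{quote}
$\mathbf{(A_{n})}$ \emph{Let $X$ be noetherian, and let $s_{0},\dots,s_{n}$ be sections of an invertible sheaf $L$ such that the opens $X_{s_{k}}$ are affine and cover $X$. Then $D_{\alpha}(X)$ contains a two-term generator, for every $\alpha$.}
\end{quote}

The assertion $\mathbf{(A_{0})}$ is a special case of proposition \ref{paff}. In the next two subsections we fix $n\geq 1$, assume $\mathbf{(A_{n-1})}$, and prove $\mathbf{(A_{n})}$ for given $X$, $L$, $s_{k}$ and $\alpha$.

\subsection{A family of hyperplane sections}

Let $\widetilde{X}=X\times\mathbb{A}^{1}$, with coordinate $t$ on $\mathbb{A}^{1}$. Consider the section
$$\sigma=s_{0}+ts_{1}+\dots+t^{n}s_{n}$$
of $L$ on $\widetilde{X}$, and its zero locus $H$. We note three properties.

\begin{itemize}
\item The open $\widetilde{X}-H$ is affine. Indeed the $s_{k}$ define an affine morphism $X\rightarrow\mathbb{P}^{n}_{\z}$, and $\widetilde{X}-H$ is the preimage of the complement of a hyperplane in $\mathbb{P}^{n}\times\mathbb{A}^{1}$.
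\item The section $\sigma$ is not a zero divisor, because locally it is a polynomial whose coefficients generate the unit ideal. So $\sigma^{m}=0$ defines an effective Cartier divisor $i_{m} : mH\rightarrow\widetilde{X}$.
\item The $n$ sections $s_{1},\dots,s_{n}$ have no common zero on $mH$, and their non-vanishing loci in $mH$ are affine. So $\mathbf{(A_{n-1})}$ applies to $mH$.
\end{itemize}

\begin{lem}\label{lcell}
Let $G$ be a perfect complex on $\widetilde{X}$, twisted by any class, and suppose that $\HH^{b}(G)$ vanishes outside $H$. There are a perfect complex $C$, supported on $H$ and lying in $[-2,0]$, and a morphism $C[-b]\rightarrow G$ which is surjective on $\HH^{b}$.
\end{lem}

\pf Let $j$ be the inclusion of $\widetilde{X}-H$, and let $G_{m}$ be the fibre of $\sigma^{m} : G\rightarrow G\otimes L^{m}$. The colimit of the $G_{m}$ is the fibre of $G\rightarrow j_{*}j^{*}G$. Since $j$ is affine, $\HH^{b}(j_{*}j^{*}G)=0$. As $\HH^{b}(G)$ is coherent, it follows that $\HH^{b}(G_{m})\rightarrow\HH^{b}(G)$ is surjective for some $m$.

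We have $G_{m}\simeq i_{m*}G'$, with $G'=i_{m}^{*}(G\otimes L^{m})[-1]$. By $\mathbf{(A_{n-1})}$ there is a two-term generator $J$ on $mH$ with the same twist as $G'$. We apply lemma \ref{lgen} on $mH$ to $G'[b]$ and to each of $s_{1},\dots,s_{n}$. This gives a finite sum $J'$ of complexes $J\otimes L^{-N}$, and a morphism $J'[-b]\rightarrow G'$ which is surjective on $\HH^{b}$. Take $C=i_{m*}J'$. It is perfect and lies in $[-2,0]$, because $J'$ lies in $[-1,0]$ and $mH$ is a Cartier divisor. \qed

In the next statement, $p_{1},p_{2} : X\times\mathbb{A}^{2}\rightarrow\widetilde{X}$ are the two projections.

\begin{prop}\label{pfam}
There are perfect complexes $F,S\in D_{\alpha}(\widetilde{X})$ lying in $[-2,0]$, an integer $a\geq 1$, and morphisms
$$\theta : F\longrightarrow S,\qquad \psi : p_{2}^{*}F^{\oplus a}\longrightarrow p_{1}^{*}S$$
with the following properties.
\begin{enumerate}
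\item Outside $H$, the complex $F$ is a two-term generator and $S$ is zero.
\item For every geometric point $x$, the morphism $\theta(x)$ is injective on $H^{-2}$.
\item The morphism $\psi$ is surjective on $\HH^{0}$ outside $p_{2}^{-1}(H)$, and $\psi(x)=0$ for $x$ in $p_{2}^{-1}(H)$.
\end{enumerate}
\end{prop}

\pf By proposition \ref{paff} there is a perfect $F$ on $\widetilde{X}$ which is a two-term generator outside $H$. We will modify it along $H$ only. Its cohomology sheaves of positive degree vanish outside $H$. We kill them one after another from the top, by lemma \ref{lcell}, and so we may assume $F\in D^{\leq 0}$.

Then $G=F^{\vee}$ lies in $[0,\infty)$, and $\HH^{b}(G)$ vanishes outside $H$ for $b\geq 2$. We kill $\HH^{b}(G)$ from the top for all $b\geq 3$. The complexes of lemma \ref{lcell} lie in $[-2,0]$, so the new $G$ lies in $[0,2]$. We replace $F$ by its dual, which lies in $[-2,0]$.

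One more application of the lemma gives $C[-2]\rightarrow G$, surjective on $\HH^{2}$. As $2$ is the top degree, it is also surjective on $H^{2}$ of every fibre. Its dual $\theta_{0} : F\rightarrow S_{0}=C^{\vee}[2]$ satisfies $(1)$ and $(2)$, and $S_{0}$ lies in $[-2,0]$.

Finally, we apply lemma \ref{lgen} on $X\times\mathbb{A}^{2}$ to the section $p_{2}^{*}\sigma$, to the complex $p_{2}^{*}F$, and to the whole sheaf $\HH^{0}$ of $p_{1}^{*}S_{0}^{\oplus n+1}$. We get $a$, $N$ and a morphism $\psi$ satisfying $(3)$ for
$$S=S_{0}^{\oplus n+1}\otimes L^{N}.$$
We put $\theta=(s_{0}^{N}\theta_{0},\dots,s_{n}^{N}\theta_{0})$. It still satisfies $(2)$, since the $s_{k}$ have no common zero. \qed

\subsection{Gluing along hyperplanes in general position}

The integer $a$ is now fixed. We choose a prime number
$$p>n+2na,$$
and we put $I=\mathbb{F}_{p}^{2}$ and $K=I\times\{1,\dots,a\}$. The set $K$ has at most $p^{3}$ elements, so we can attach to its elements distinct polynomials of degree $\leq 2$ over $\mathbb{F}_{p}$. Let $\Gamma_{\kappa}\subset I$ be the graph of the polynomial attached to $\kappa\in K$. Then
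\begin{equation}\label{edes}
|\Gamma_{\kappa}|=p,\qquad |\Gamma_{\kappa}\cap\Gamma_{\kappa'}|\leq 2\quad\text{for }\kappa\neq\kappa'.
\end{equation}

There is a non-zero ring $\Lambda$, finite and free over $\z$, containing elements $t_{i}$ for $i\in I$ whose pairwise differences are units. Indeed, we can start from $0\in\z$ and, given $t_{1},\dots,t_{r}$, adjoin a root of the monic polynomial $(t-t_{1})\cdots(t-t_{r})-1$. By lemma \ref{lfin} it is enough to find a two-term generator on $X'=X\times\Spec\Lambda$.

Let $H_{i}$, $F_{i}$, $S_{i}$ and $\theta_{i}$ be the pull-backs to $X'$ of $H$, $F$, $S$ and $\theta$ along $t=t_{i}$. Let
$$\psi_{ij} : F_{j}^{\oplus a}\longrightarrow S_{i}$$
be the pull-back of $\psi$ along $(t_{i},t_{j})$. The properties of proposition \ref{pfam} are preserved by these base changes. A point of $X'$ lies on at most $n$ of the $H_{i}$: otherwise all the $s_{k}$ would vanish there, by the Vandermonde determinant.

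We define
$$\mathbf{F}=\bigoplus_{j\in I}F_{j}^{\oplus a},\qquad \mathbf{S}=\bigoplus_{i\in I}S_{i}^{\oplus a}=\bigoplus_{(i,c)\in K}S_{i},$$
and two morphisms $\Theta,\Psi : \mathbf{F}\rightarrow\mathbf{S}$. The first is $\Theta=\bigoplus_{j}\theta_{j}^{\oplus a}$. The component of $\Psi$ from $F_{j}^{\oplus a}$ to the summand of index $(i,c)$ is $\psi_{ij}$ if $j\in\Gamma_{(i,c)}$, and is zero otherwise.

\begin{prop}\label{pglue}
The fibre $J$ of $\Phi=\Theta+\Psi$ is a two-term generator on $X'$.
\end{prop}

\pf Fix a geometric point $x$, and put
$$I_{x}=\{i\in I : x\in H_{i}\},\qquad K_{x}=I_{x}\times\{1,\dots,a\}.$$
Then $|I_{x}|\leq n$ and $|K_{x}|\leq na$, and only the summands indexed by $K_{x}$ contribute to $\mathbf{S}(x)$.

\emph{The map $\Phi(x)$ is injective on $H^{-2}$.} If $j\notin I_{x}$, then $H^{-2}(F_{j}(x))=0$. If $j\in I_{x}$, then $\psi_{ij}(x)=0$ for all $i$. So $\Phi(x)$ and $\Theta(x)$ agree on $H^{-2}$, and $\Theta(x)$ is injective there.

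\emph{The map $\Phi(x)$ is surjective on $H^{0}$.} Let $\kappa\in K_{x}$. By (\ref{edes}), at most $n+2na<p$ elements of $\Gamma_{\kappa}$ belong to $I_{x}$ or to some $\Gamma_{\kappa'}$ with $\kappa'\in K_{x}-\{\kappa\}$. Choose an element $j(\kappa)\in\Gamma_{\kappa}$ outside these sets, and consider the summand $F_{j(\kappa)}^{\oplus a}(x)$. The morphism $\Theta(x)$ vanishes on it, as $S_{j(\kappa)}(x)=0$. The morphism $\Psi(x)$ sends it to the summand of index $\kappa$ alone, and is surjective on $H^{0}$ of that summand, as $x\notin H_{j(\kappa)}$. Thus the summands with indices $j(\kappa)$, for $\kappa\in K_{x}$, already surject onto $H^{0}(\mathbf{S}(x))$.

Both $\mathbf{F}$ and $\mathbf{S}$ lie in $[-2,0]$. The long exact sequence of cohomology now shows that $J(x)$ is concentrated in degrees $-1$ and $0$. Hence $J$ lies in $[-1,0]$.

Finally $|I|>n+na$, so there is an index $j_{0}\notin I_{x}$ different from all the $j(\kappa)$. By Nakayama's lemma, the summands of $\HH^{0}(\mathbf{F})$ with index $j\neq j_{0}$ surject onto $\HH^{0}(\mathbf{S})$ near $x$. Therefore the kernel of $\HH^{0}(\Phi)$ surjects onto $\HH^{0}(F_{j_{0}})^{\oplus a}$ near $x$. This kernel is a quotient of $\HH^{0}(J)$, and $F_{j_{0}}$ is a two-term generator near $x$. So $\HH^{0}(J)$ has $\OO$ as a quotient on an \'etale neighbourhood of $x$. \qed

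This proves $\mathbf{(A_{n})}$ for all $n$. \\

\noindent\textit{Proof of theorem \ref{tmain}:} There are sections $s_{0},\dots,s_{n}$ of a power $L$ of the ample sheaf such that the $X_{s_{k}}$ are affine and cover $X$. Write $X$ as a filtered limit of schemes of finite type over $\z$ with affine transition maps \cite[App. C]{tt}. The sheaf $L$, the sections and the class $\alpha$ descend to some stage. At a later stage the non-vanishing loci are affine and form a covering. We apply $\mathbf{(A_{n})}$ there and pull back, to get a two-term generator $J$ on $X$.

The complex $J_{1}=\bigoplus_{k=0}^{n}J\otimes L^{-k}$ is again a two-term generator. The Koszul complex of $s_{0},\dots,s_{n}$ is exact, so the thick subcategory generated by $J_{1}$ contains all the $J\otimes L^{-N}$. If $G$ is right orthogonal to this subcategory, then by \textbf{(a)} it is right orthogonal to all shifts of $J$ on each $X_{s_{k}}$. As $J$ is a compact local generator, $G=0$. So $J_{1}$ is a compact generator. \qed

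\section{Schemes without an ample sheaf}

\subsection{The upper bound}

The hyperplane sections are now replaced by points. In this subsection $X$ is noetherian. For $x\in X$ we write $V=\Spec\OO_{X,x}$ and $r=\dim\OO_{X,x}$, and $j : W\rightarrow V$ is the inclusion of the punctured spectrum. A \emph{cell at $x$} is a twisted perfect complex on $V$ which is supported at $x$ and lies in $[-r,0]$.

\begin{lem}\label{lpt}
There are non-zero cells at $x$ for every twist $\beta$. If $G\in D_{\beta}(V)$, if $\HH^{b}(G)$ is coherent and if $\HH^{b}(j_{*}j^{*}G)=0$, then there are a cell $C$ and a morphism $C[-b]\rightarrow G$ which is surjective on $\HH^{b}$.
\end{lem}

\pf The fibre $G_{0}$ of $G\rightarrow j_{*}j^{*}G$ is supported at $x$. By \textbf{(b)}, some coherent subsheaf $M\subset\HH^{b}(G_{0})$ surjects onto $\HH^{b}(G)$. We need a cell mapping to $G_{0}[b]$ whose image in $\HH^{0}$ contains $M$.

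The henselization of $V$ is faithfully flat over $V$ and has the same infinitesimal neighbourhoods of $x$. Pull-back to it is therefore an equivalence on complexes supported at $x$, and it detects cells. So we may assume $V$ henselian. Then a finite \'etale cover kills $\beta$, and the direct image of a twisted line bundle on this cover is a non-zero twisted vector bundle $\mathcal{V}$. Choose a surjection $\mathcal{V}^{\oplus a}\rightarrow M$ and lift it, by \textbf{(a)}, to $\mathcal{V}^{\oplus a}\rightarrow G_{0}[b]$. Let $K_{N}$ be the Koszul complex, in degrees $[-r,0]$, on the $N$-th powers of a system of parameters. Since $G_{0}\simeq\mathrm{colim}\,K_{N}^{\vee}\otimes G_{0}$, our morphism factors through the cell $\mathcal{V}^{\oplus a}\otimes K_{N}$ for large $N$. The cell $\mathcal{V}\otimes K_{1}$ is non-zero. \qed

Say that a perfect complex $F$ is \emph{good at a point $y$} if $F(y)$ is non-zero and has its cohomology in degrees $[-1-\dim\OO_{X,y},0]$.

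\begin{lem}\label{lvan}
If $F$ is good at every point of $W$ and $G=F^{\vee}|_{V}$, then $\HH^{b}(j_{*}j^{*}G)=0$ for all $b>r$.
\end{lem}

\pf The sheaf $\HH^{q}(G)|_{W}$ is zero for $q<0$, and is supported at points $y$ with $\dim\OO_{X,y}\geq q-1$. In particular it is zero for $q>r$, which proves the claim at the points of $W$. For the stalk at $x$ we pass to the strict henselization. This trivializes the twist and preserves the dimensions of local rings. The stalk is then $H^{b}(W,G)$. The support of $\HH^{q}(G)|_{W}$ has dimension at most $(r-1)-(q-1)=r-q$. By Grothendieck's vanishing theorem $H^{i}(W,\HH^{q}(G))=0$ for $i+q>r$, and the lemma follows. \qed

Let $Y$ be the closure of $x$. The restriction $D_{\beta,Y}(X)\rightarrow D_{\beta,x}(V)$ is a localization. Its kernel is generated by the categories $D_{\beta,Y'}(X)$ for $Y'\subsetneq Y$ closed, hence by compact objects, by \textbf{(c)}. Call a perfect complex on $V$ \emph{extendable} if it is the restriction of a perfect complex on $X$ supported on $Y$. The localization theorem \cite[Thm. 2.1]{ne} gives the following.
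\begin{itemize}
\item Extendable complexes form a triangulated subcategory, which contains $C\oplus C[1]$ for every cell $C$.
\item If $T$ is extendable and $G\in D_{\beta}(X)$, every morphism $T\rightarrow G|_{V}$ is the restriction of a morphism $\widetilde{T}\rightarrow G$, with $\widetilde{T}$ perfect and supported on $Y$.
\end{itemize}
By duality, if $F$ is perfect on $X$ and $T$ is extendable, then the fibre of any morphism $F|_{V}\rightarrow T$ is the restriction of a perfect complex on $X$ which agrees with $F$ outside $Y$.

\begin{prop}\label{pgood}
For every $\alpha$ there is a perfect $F\in D_{\alpha}(X)$ which is good at all points.
\end{prop}

\pf Let $U$ be maximal among the open subsets on which some perfect $F\in D_{\alpha}(X)$ is good. Suppose that $U\neq X$, and let $x$ be a generic point of $X-U$. Then $F$ is good on $W$, and $Y\cap U=\emptyset$. We make $F$ good at $x$ by three modifications along $Y$, which by the above can be described on $V$.

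First, $\tau_{>0}F$ has cohomology of finite length on $V$. Choose $m\geq 2$ such that $F$ lies in $(-m,\infty)$. By lemma \ref{lpt} we can kill the cohomology of $\tau_{>0}F$ from the top, down to degree $1-m$, by complexes of the form $C\oplus C[1]$. This produces an extendable $T$ and a morphism $T\rightarrow\tau_{>0}F$ whose cone is in $D^{\leq -m}$. By \textbf{(a)}, the morphism $F\rightarrow\tau_{>0}F$ lifts to $T$. The lift is an isomorphism on $\HH^{q}$ for $q>0$, and $\HH^{0}(T)=0$. Replacing $F$ by its fibre, we may assume $F|_{V}\in D^{\leq 0}$.

Second, $G=F^{\vee}|_{V}$ now lies in $[0,\infty)$. By lemmas \ref{lpt} and \ref{lvan} we can kill $\HH^{b}(G)$ from the top, for all $b\geq r+2$, by complexes $C\oplus C[1]$. These lie in $[-r-1,0]$, so in the end $G$ lies in $[0,r+1]$.

Third, we add to $F$ an extension of $C\oplus C[1]$, for a non-zero cell $C$.

The new $F$ is good on $U$ and at $x$. Its support is closed, so it contains $Y$. Near $x$ it lies in $[-1-r,0]$, and $\dim\OO_{X,y}\geq r$ for $y\in Y$. So $F$ is good on a neighbourhood of $x$ in $Y$. Since $Y$ is a neighbourhood of $x$ in $X-U$, this contradicts the maximality of $U$. \qed

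\begin{thm}\label{tup}
If $X$ is noetherian of dimension $d$, then for every $\alpha$ there is a perfect complex of full support in $D_{\alpha}(X)$ which lies in $[-d,0]$. Hence $\alpha$ is represented by a derived Azumaya algebra of amplitude $\leq d$.
\end{thm}

\pf Take $F$ as in proposition \ref{pgood}. Then $G=F^{\vee}$ lies in $[0,d+1]$, and $\HH^{d+1}(G)$ is supported at points $x$ with $\dim\OO_{X,x}=d$. Such points are closed, so this support is finite. At a closed point the restriction $D_{\beta,x}(X)\rightarrow D_{\beta,x}(V)$ is an equivalence, so every cell is extendable. By lemmas \ref{lpt} and \ref{lvan} we can kill $\HH^{d+1}(G)$ by a sum of cells, which lies in $[-d,0]$. The result lies in $[0,d]$. At each of the points where $G$ was changed we add $C[-d]$, for a non-zero cell $C$, to ensure full support. The dual is the required complex, and the last assertion follows from \textbf{(d)}. \qed

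\subsection{The lower bound}

Let $k$ be a field and $d\geq 2$. Decompose $k[x_{1},\dots,x_{d}]=\bigoplus_{i\in\z/d}M_{i}$ according to the degree modulo $d$. The ring $A=M_{0}$ is normal and Cohen--Macaulay of dimension $d$, and the $M_{i}$ are maximal Cohen--Macaulay $A$-modules of rank one. Let $V=\Spec A$, let $o$ be the vertex, and put $W=V-\{o\}$. On $W$ the module $M_{1}$ defines an invertible sheaf $\mathcal{L}$, with $\mathcal{L}^{i}\simeq M_{i}|_{W}$. For $i\neq 0$ the module $M_{i}$ is not free at $o$, since it needs at least $d$ generators there.

Let $X$ be obtained by gluing $d$ copies $V_{0},\dots,V_{d-1}$ of $V$ along $W$. We glue the trivial gerbes on the $V_{i}$ by means of the invertible sheaves $\mathcal{L}^{i-j}$, and call $\alpha$ the resulting class. It is killed by $d$. An $\alpha$-twisted complex restricts to complexes $P_{i}$ on $V$ with
$$P_{i}|_{W}\simeq P_{j}|_{W}\otimes\mathcal{L}^{i-j}.$$
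As $X$ is normal, $H^{1}_{et}(X,\z)=0$.

\begin{thm}\label{tlow}
Every derived Azumaya algebra on $X$ of class $\alpha$ has amplitude at least $d-1$.
\end{thm}

\pf Suppose that $\End(E)$ has amplitude $\leq d-2$, with $E\in D_{\alpha}(X)$ perfect of full support. We localize $A$ at $o$, so that $W$ becomes the punctured spectrum. Each $P_{i}$ is then non-zero and lies in an interval $[b_{i}-d+2,b_{i}]$. Let $g$ be a degree in which the generic fibre of $E$ has cohomology. All these intervals contain $g$, so the $d$ integers $b_{i}$ belong to $\{g,\dots,g+d-2\}$. Hence $b_{i}=b_{j}=b$ for some $i\neq j$.

Let $P$ be perfect and lie in $[b-d+2,b]$, and let $M$ be a maximal Cohen--Macaulay module. The local cohomology
$$\mathbb{R}\Gamma_{o}(P\otimes M)\simeq P\otimes H^{d}_{o}(M)[-d]$$
is concentrated in degrees $\geq b+2$. Since $P\otimes M\in D^{\leq b}$, we get
$$P\otimes M\simeq\tau_{\leq b}\,\mathbb{R}\Gamma(W,P\otimes M).$$
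We apply this to the pairs $(P_{i},A)$ and $(P_{j},M_{i-j})$, which give isomorphic complexes on $W$. We find $P_{i}\simeq P_{j}\otimes M_{i-j}$, and therefore
$$P_{i}(o)\simeq P_{j}(o)\otimes_{k}(M_{i-j}\otimes^{\mathbb{L}}_{A}k).$$
The left-hand side is bounded and $P_{j}(o)\neq 0$, so $M_{i-j}$ has finite projective dimension. By the Auslander--Buchsbaum formula it is free, which is a contradiction. \qed

\section{Applications and complements}

Theorem \ref{tmain} and lemma \ref{lgen} give a substitute for the resolution property on an arbitrary $\Gm$-gerbe. When the class is not torsion, there is no twisted vector bundle of everywhere positive rank.

\begin{cor}
Let $X$ be noetherian with an ample invertible sheaf, and $\alpha\in H^{2}_{et}(X,\Gm)$. Every coherent $\alpha$-twisted sheaf is a quotient of $\HH^{0}(J)$, for some perfect complex $J\in D_{\alpha}(X)$ of Tor-amplitude $[-1,0]$.
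\end{cor}

\pf Apply lemma \ref{lgen} to a two-term generator and to finitely many sections whose non-vanishing loci form an affine covering, and take the direct sum. \qed

\begin{rmk}
\emph{For a commutative ring $A$, corollary \ref{cmain} says that every class in $H^{2}_{et}(\Spec A,\Gm)$ comes from a dg-algebra whose underlying complex is quasi-isomorphic to a complex $B^{-1}\rightarrow B^{0}\rightarrow B^{1}$ of finitely generated projective modules. In \cite[\S 4.1]{to}, To\"en asks for explicit algebras representing Mumford's classes. The proof of proposition \ref{paff} gives $\End(\cone(1-f))$, where $f$ is found by solving the linear equation $\pi f=\pi$. We do not give generators and relations for it.}
\end{rmk}

\begin{rmk}
\emph{The restriction to $H^{2}_{et}(X,\Gm)$ is necessary for any bound, even on an affine curve. Let $X$ be the affine line over an algebraically closed field with the points $0$ and $1$ identified, and let $B$ have class $m\in H^{1}_{et}(X,\z)=\z$. The pull-back of $B$ to the line is $\End(E)$, with $E(0)\simeq E(1)[\pm m]$. A degree in which the generic fibre of $E$ has cohomology occurs in both $E(0)$ and $E(1)$. So $E(0)$ has cohomology in two degrees at distance $|m|$, and $B$ has amplitude at least $|m|$.}
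\end{rmk}

\end{document}
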